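\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{The}{Theorem}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cla}[Lem]{Claim}
\newtheorem{Prob}{Problem}

\newcommand{\OO}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{p}}
\newcommand{\kk}{k_F}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\Zb}{\mathbf{Z}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\gs}{\mathfrak{g}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
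\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Product formulas for spherical functions on $p$-adic Grassmannians of Hermitian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\OO$ be the ring of integers of a non-archimedean local field. For each type of flag variety $\mathbf G/\mathbf P$ over $\OO$ with abelian unipotent radical, we decompose the permutation representation of $\mathbf G(\OO)$ and compute the dimensions and the spherical functions of its constituents. Each spherical function is a product of finite field factors, one for every level. For $\GL_n(\OO)$ this evaluates the transition matrix of Bader and Onn as a $q$-Hahn polynomial times affine $q$-Krawtchouk polynomials. In types $B$ and $C$ the residue characteristic is assumed odd. We also settle four problems of Bader and Onn, the one on symplectic groups under this assumption.
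\end{abstract}

\maketitle

\section{Introduction}

\subsection{Outline}
Fix a non-archimedean local field $F$ with ring of integers $\OO$, maximal ideal $\m=\pi\OO$ and residue field $\kk$ of order $q$. For $2m\le n$, the locally constant functions on $\Gr(m,n,F)$ split under $\GL_n(\OO)$ into distinct irreducibles $\UU_\la$, indexed by the set $\La_m$ of partitions with at most $m$ parts. Bader and Onn \cite[\S5.2]{BO2} expressed the transition matrix between the double cosets and the minimal idempotents of the Hecke algebra as a product of two triangular matrices. Up to normalization its entries are the values $\omega_\la(\mu)$ of the zonal spherical functions, so each value is given there by a sum over partitions.

We show that $\omega_\la(\mu)$ is a product of one-variable polynomials, one for each column of $\la$. Put $t=q^{-1}$, $\alpha=q^{-(n-2m+1)}$ and
\begin{equation}\label{WPhi}
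W_r(x)=(t^x,\alpha t^{x-1};t^{-1})_r,\qquad
\Phi_h(j,s;\zeta)=\sum_{k=0}^{\min(j,s)}\frac{(t^j,t^s,\zeta;t^{-1})_k}{(t^h,\alpha t^{h-1},t^{-1};t^{-1})_k}\,t^{-k},
\end{equation}
in the usual notation for $q$-shifted factorials. Write $r_i=\la'_i$ and $x_i=\mu'_i$ for the column lengths, $x_0=m$ and $s_i=x_{i-1}-x_i$. Then $\omega_\la(\mu)=0$ unless $x_i\ge r_{i+1}$ for all $i$, in which case
\begin{equation}\label{main.formula}
\omega_\la(\mu)=\prod_{i\ge1}t^{\,s_i(2r_{i+1}+r_{i+2}+r_{i+3}+\cdots)}\,
\frac{W_{r_{i+1}}(x_i)}{W_{r_{i+1}}(x_{i-1})}\;
\Phi_{x_{i-1}-r_{i+1}}(r_i-r_{i+1},s_i;\zeta_i).
\end{equation}
Here $\zeta_1=\alpha q^{-1}t^{2m-r_1-r_2-1}$ and $\zeta_i=0$ for $i>1$. The first $\Phi$ is a $q$-Hahn polynomial and the others are affine $q$-Krawtchouk polynomials.

The proof rests on the commutativity of the unipotent radical, and applies to every type of flag variety with this property. Our main result, Theorem \ref{main}, treats them all at once. With other values of $(t,\alpha)$, formula \eqref{main.formula} holds for unitary and orthogonal Lagrangian Grassmannians, even quadrics, $E_6$ and $E_7$, over every $F$ (Theorem \ref{even}). For symplectic groups and odd quadrics we assume that $q$ is odd, and quadratic Gauss sums enter the product (Theorem \ref{odd}). When $q$ is even we prove only multiplicity one for these two families. For symplectic groups no answer in terms of $q$ alone is then possible (Proposition \ref{dyadic}).

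Five problems are posed in \cite[\S6]{BO2}. We compute the dimensions of the $\UU_\la$ directly, prove the conjecture on generators of the Hecke algebra, invert the cellular-to-idempotent matrix, and solve the symplectic problem for odd $q$. The remaining one, on Grassmannians of non-free submodules, is not addressed.

\subsection{Context of the problem}
Over the residue field the spherical functions are classical, see \cite{Del1,Dunkl,St1}. Over $\OO$, the decomposition for $\GL_n$ is due to Hill \cite{Hill} and was developed in \cite{BO1,BO2}. Onn \cite{Onn} identified the spherical functions with limits of multivariable little $q$-Jacobi polynomials, and Onn and Stokman \cite{OS} deduced the dimensions from this. The formulas of \cite{BO2,OS} are the input of Lavi's recent work \cite{Lavi} on free projective geometries. For $\SL_2$ the decomposition is known \cite{Nev}. We have not found \eqref{main.formula}, or the results for the other groups in higher rank, in the literature.

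The closest earlier work concerns the flat analog of the problem, the Fourier transform of an orbit of matrices. Over $\kk$ it is computed in \cite{Del2,St2,Kaw3}. For rectangular matrices over $\OO/\m^\ell$, Kawamura \cite{Kaw1} expressed it by multivariable affine $q$-Krawtchouk polynomials, and Watanabe \cite{Wat} treated Galois rings of length two. Thus the rectangular case of our auxiliary Theorem \ref{flat} is known. For symmetric matrices see \cite{Kaw2}, and \cite{SH} for related Gauss sums. Products of the shape \eqref{main.formula} are familiar from \cite{GR}. The uniform use of Jordan structures follows the theory of degenerate principal series \cite{Sahi,Wei}.

\subsection{Content of the paper}
Section \ref{hecke} introduces the groups and the finite field factors. Section \ref{sec:flat} computes Fourier transforms of orbits by stationary phase. Section \ref{sec:main} proves the main theorem, by showing that one Hecke operator acts on each block of the representation through a tridiagonal matrix of finite field type. Section \ref{sec:cons} contains the applications and Section \ref{sec:open} discusses even $q$. The appendix collects the structure theory that we use.

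\section{Hecke algebras associated to Grassmannians of Hermitian type}\label{hecke}

We fix a character $\psi$ of $F$ that is trivial on $\OO$ but not on $\m^{-1}$. A bar denotes reduction modulo $\m$, and $\E$ denotes an average with respect to the invariant probability measure.

\subsection{Groups and coordinates}
Let $\mathbf G$ be one of the following groups over $\OO$, and let $\mathbf P=\mathbf{LN}$ be the parabolic subgroup with abelian radical that defines $X$.
{\small
\[
\begin{array}{l|l|l|c|c|c|c}
\mathbf G&X&V&m&a&b&t\\ \hline
\GL_n&m\text{-planes},\ 2m\le n&m\times(n-m)\text{ matrices}&m&2&n-2m&q^{-1}\\
\mathrm U_{m,m}&\text{Lagrangians}&\text{Hermitian matrices}&m&2&0&-q^{-1}\\
\SO_{n,n}&\text{Lagrangians of one family}&\text{alternating matrices}&\lfloor n/2\rfloor&4&2n-4m&q^{-2}\\
D_n,\ {}^2D_n&\text{quadric}&\text{rank }2n-2&2&2n-4&0&\pm q^{2-n}\\
E_6&\text{Cayley plane}&\text{rank }16&2&6&4&q^{-3}\\
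E_7&\text{Freudenthal variety}&\text{rank }27&3&8&0&q^{-4}\\ \hline
\Sp_{2m}&\text{Lagrangians}&\text{symmetric matrices}&m&1&0&\\
\SO_{2n+1}&\text{quadric}&\text{rank }2n-1&2&2n-3&0&
\end{array}
\]}%
The unitary group is unramified, the groups named by their type are adjoint, $n\ge3$ for quadrics, and the minus sign in the fourth row belongs to ${}^2D_n$. Up to isogeny and central tori, the table lists all such pairs with $\mathbf G$ absolutely simple. We call the first six cases \emph{even} and the last two \emph{odd}, after the parity of $a$. \emph{In the odd cases $q$ is assumed odd} until \S\ref{sec:open}. We put $\alpha=q^{-1-b}$. In the even cases $t^2=q^{-a}$, and we use \eqref{WPhi} with these values of $t$ and $\alpha$.

Write $K=\mathbf G(\OO)$, $P=\mathbf P(\OO)$, $M=\mathbf L(\OO)$, and $X=K/P=\mathbf G(F)/\mathbf P(F)$ with base point $o$. Let $\Scal(X)$ be the space of locally constant functions on $X$. Let $V$ be the Lie algebra over $\OO$ of the opposite radical. For $Z\in V_F$ let $\nn(Z)$ be the corresponding group element, and $[Z]=\nn(Z)o$. The dual lattice $V^*$ is identified with $\mathbf N(\OO)$ by $B\mapsto\nn^*(B)$. The fibre of $X\to X(\kk)$ through $o$ is the disc $D=[\m V]$.

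There are commuting homomorphisms $\varphi_1,\dots,\varphi_m:\SL_2\to\mathbf G$ that take the lower and upper unipotent matrices to $\nn(ze_i)$ and $\nn^*(ze_i^*)$. Let $\chi_i$ be their cocharacters and $w_i$ their Weyl elements. The weight spaces of the $\chi_i$ give the Peirce decomposition
\[
V=\bigoplus_{i=1}^m\OO e_i\ \oplus\bigoplus_{0\le i<j\le m}V_{ij},
\]
where $V_{ij}=V_{ji}$ has rank $a$ for $i,j\ge1$, $V_{0j}$ has rank $b$, and $e_i^*$ is the $e_i$-coordinate. For matrices the $e_i$ are the diagonal matrix units, or $2\times2$ blocks in the alternating case. We call $\sum z_ie_i$ \emph{diagonal}, with \emph{entries} $z_i$.

For $I\subset\{1,\dots,m\}$ let $V(I)$ be the sum of the summands whose nonzero indices lie in $I$, and let $V^\circ(I)$ be the same sum without the $V_{0j}$. Let $M(I)$ be the centralizer in $M$ of the $\varphi_i$ with $i\notin I$. For $I=\{1,\dots,j\}$ we write $V(j)$ and $M(j)$, and $Z_{(j)}$ is the projection of $Z$ to $V(j)$. The rank of $V(j)$ is $D_j=j(1+b)+aj(j-1)/2$. Finally $U_k=\bigoplus_{i\ne k}V_{ik}$ and $w_I=\prod_{k\in I}w_k$. The following standard facts are justified in the appendix.

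\begin{Pro}\label{peirce}\quad
\begin{enumerate}
\item $w_I\nn(Z)w_I^{-1}\in P$ if $Z\in V$ has zero projection to $V(I^c)$, and $w_I\nn^*(B)w_I^{-1}\in P$ if $B\in V^*$ vanishes on $V^\circ(I)$. The centralizer of $\prod_{k\in I}\chi_k$ in $M$ is normalized by $w_I$.
\item There is a homomorphism $\tau_k:U_k\to M$ such that $w_k\tau_k(u)w_k^{-1}=\nn(\pm u)$, the element $\tau_k(u)$ fixes $V(\{k\}^c)$ pointwise, and
\[
\tau_k(u)e_k=e_k+u+Q_k(u),\qquad Q_k:U_k\to V(\{k\}^c)\text{ quadratic}.
\]
For $k\in I$, the map $Q_k$ commutes with projection to $V(I)$, and $\tau_k(U_k\cap V(I))\subset M(I)$. The $e_i$-coordinate of $Q_k(u)$ is a quadratic form in the $V_{ik}$-component of $u$, isometric to a fixed unimodular form $\nu$ of rank $a$.
\item Every permutation of the $e_i$ is induced by an element of $M$.
\item Every element of $V(I)_F$ is $M(I)$-conjugate to a diagonal one. Let $c\in\mathbb Z\cup\{\infty\}$ and discard the entries of valuation $\ge c$. Two diagonal elements are $M(I)$-conjugate modulo $\m^cV(I)$ if and only if the remaining entries have the same valuations up to order and, in the odd cases, the same discriminants. For $\Sp_{2m}$ the discriminants are the square classes of the products of the entries of each valuation. For $\SO_{2n+1}$ there is only the square class of the product of all $|I|$ entries, which is imposed if none was discarded.
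\end{enumerate}
Parts (2)--(4) hold also for $V^*$.
\end{Pro}

Whatever we deduce from (2)--(4) for $(V,M)$ holds for $(V(I),M(I))$ as well. We use (3) silently to move diagonal elements between index sets. Part (2) gives the Schur complement identity
\begin{equation}\label{schur}
ze_k+u+Z'=\tau_k(u/z)\bigl(ze_k+Z'-Q_k(u)/z\bigr)\qquad\bigl(Z'\in V(\{k\}^c)_F,\ u\in zU_k\bigr).
\end{equation}
The \emph{rank} of an element of $V$ or $\bar V$ is the number of nonzero entries in its diagonal form. By \eqref{schur}, an element of rank one whose $e_k$-coordinate is a unit $z$ has the form $z\tau_k(u)e_k$.

Put $\gs(c)=\E_{u\in\OO^a}\psi(c\nu(u))$. This Gauss integral is $1$ for $c\in\OO$. If $v(c)=-d<0$, it equals $t^d$ in the even cases. In the odd cases it equals $q^{-ad/2}$ for even $d$. For odd $d$ it is $\pm q^{-ad/2}$ times a normalized quadratic Gauss sum, and it transforms by the quadratic character when $c$ is multiplied by a unit.

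\subsection{Double cosets}
Write $w^{(s)}=w_{\{m-s+1,\dots,m\}}$.

\begin{Lem}\label{cosets}\quad
\begin{enumerate}
\item $X$ is the disjoint union of the sets $Pw^{(s)}D$, $0\le s\le m$. For $Z\in V$ and units $z_k$, the points $w^{(s)}[Z]$, $w^{(s)}[Z_{(m-s)}]$ and $[Z_{(m-s)}+\sum_{k>m-s}z_ke_k]$ lie in one $P$-orbit.
\item If $Z\in\m V$ then $P[Z]=[MZ]$.
\item $\Scal(X)$ is a multiplicity free representation of $K$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Modulo $\m$ the first assertion is the Bruhat decomposition, given by Witt's theorem in the classical cases and by \cite{RRS} for $E_6$ and $E_7$. It lifts because $\mathbf P$ is smooth. The first two points are equivalent by Proposition \ref{peirce}(1). The last two are equivalent under the upper triangular parts of the $\varphi_k(\SL_2(\OO))$, $k>m-s$, which commute with $\nn(Z_{(m-s)})$.

(2) We have $P[Z]\subset D$, and $P$ preserves the valuations of the entries by Claim \ref{cartan}. This settles the even cases. For $\Sp_{2m}$, the element $\nn^*(B)$ sends $Z$ to $Z(1+BZ)^{-1}={}^tgZg$ with $g=(1+BZ)^{-1/2}$. For $\SO_{2n+1}$ it is a special conformal transformation, which divides the norm of $Z$ by an element of $1+\m\subset\OO^{\times2}$.

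(3) Let $\theta$ be the cocharacter of the adjoint group that centralizes $\mathbf L$ and acts on $V$ by $Z\mapsto zZ$. By (1) every double coset contains some $\nn(Z)$. The anti-automorphism $g\mapsto\theta(-1)g^{-1}\theta(-1)$ fixes $\nn(Z)$ and preserves $P$, so Gelfand's criterion applies.
\end{proof}

In the even cases the $P$-orbits are therefore indexed by the partitions $\mu$ with $m$ parts in $\{0,1,\dots,\infty\}$, the valuations of the entries of a diagonal $Z$. For $\GL_n$ this is the parametrization of \cite{BO2}.

\subsection{The residue field}
Let $R_h$ be the number of rank one elements of $\bar V(h)$, so that $R_0=0$. For $h\ge1$,
\begin{equation}\label{R}
R_h=q^{D_h-D_{h-1}}\frac{(1-t^h)(1-\alpha t^{h-1})}{1-t}\quad\text{(even cases)},\qquad R_h=q^{1+a(h-1)}-1\quad\text{(odd cases)}.
\end{equation}
The corresponding number $R_h^\circ$ for $\bar V^\circ(h)$ is obtained by setting $b=0$. Define
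\[
\rho_h(r,s)=\prod_{k=0}^{s-1}\frac{R_{h-r-k}}{R_{h-k}},\qquad
\KK_h(Y,Z)=\E_{l\in M(h)}\,\psi\bigl(\pi^{-1}\langle Y,lZ\rangle\bigr)\quad\bigl(Y\in V^*(h),\ Z\in V(h)\bigr),
\]
with $\rho_h(r,s)=0$ if $r+s>h$. The function $\KK_h$ is a character sum over $\kk$.

\begin{Lem}\label{finite}\quad
\begin{enumerate}
\item Exactly $q^{as}R_{h-s}$ rank one elements of $\bar V(h)$ have a nonzero projection to $\bar V(h-s)$.
\item In the even cases $\bar V(h)$ has $n_h(s)=q^{D_h-D_{h-s}}W_s(h)/(t;t)_s$ elements of rank $s$, and $\KK_h(Y,Z)=\Phi_h(j,s;0)$ if $\bar Y$ and $\bar Z$ have ranks $j$ and $s$.
\item If $\Orb\subset\bar V(h)$ is an $M(h)$-orbit of rank $s$, then $|\Orb\cap\bar V(h-r)|=\rho_h(r,s)|\Orb|$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) After conjugating by $M(h-s)$, a nonzero projection has a nonzero $e_1$-coordinate. The element is then $z\tau_1(u)e_1$, and its projection has the same form, so it has rank one. The preimages of $ze_1$ correspond to $u\in\bigoplus_{i>h-s}\bar V_{1i}$.

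(2) For matrices this is known, and we follow the method of \cite{Kaw3}. Write $\KK_h(j,s)$ for the value, $\Delta=q^{D_h-D_{h-1}}$ and $\bar\psi(x)=\psi(x/\pi)$. Let $Y\in\bar V^*(h-1)$ be diagonal of rank $j$, and sum $\bar\psi\langle Y,Z\rangle-\bar\psi\langle Y+e_h^*,Z\rangle$ over all $Z$ of rank $s\ge1$. Only those with $e_h$-coordinate $z\ne0$ contribute. They are the elements $\tau_h(u)(ze_h+Z')$ with $Z'\in\bar V(h-1)$ of rank $s-1$. The sum over $u$ gives $\Delta t^j/q$, and $\sum_z(1-\bar\psi(z))=q$. Hence
\begin{equation}\label{shift}
n_h(s)\bigl(\KK_h(j,s)-\KK_h(j+1,s)\bigr)=\Delta\,t^j\,n_{h-1}(s-1)\,\KK_{h-1}(j,s-1).
\end{equation}
The case $s=1$ gives $1-\KK_h(j,1)=\Delta(1-t^j)/((1-t)R_h)$. Exchanging $V$ and $V^*$ gives the same formula for $1-\KK_h(1,j)$. Now \eqref{shift} with $j=0$ reads $n_h(s)=n_{h-1}(s-1)(1-t)R_h/(1-t^s)$, which proves the formula for $n_h(s)$. Then \eqref{shift} becomes
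\[
\KK_h(j,s)-\KK_h(j+1,s)=\frac{t^j(1-t^s)}{(1-t^h)(1-\alpha t^{h-1})}\,\KK_{h-1}(j,s-1).
\]
The sums $\Phi_h(j,s;0)$ satisfy this relation term by term, and both functions are $1$ when $js=0$.

(3) In the even cases this follows from (2). For $\Sp_{2m}$, choosing the radical first shows that $|\Orb\cap\bar V(j)|$ is a constant times the number of $s$-planes in $\kk^j$. For $\SO_{2n+1}$ the only nontrivial case is $h=2$, $r=s=1$, where $\Orb$ consists of all the rank one elements.
\end{proof}

\section{Fourier transforms of orbits}\label{sec:flat}

For $Y\in V^*(h)_F$ and $Z\in V(h)$ put
\[
\Omega_h(Y,Z)=\E_{l\in M(h)}\,\psi(\langle Y,lZ\rangle).
\]
The \emph{depth} of an entry $y$ of $Y$ is $-v(y)$. We call $Y$ \emph{deep} of rank $r$ if $Y=\sum_{i\le r}y_ie_i^*$ with all depths at least $2$. For such $Y$ and $z\in\OO^\times$ let
\begin{equation}\label{gamma}
\gamma(z)=\prod_{i\le r}\gs(\pi^2y_iz)=\E_{u\in\m U_k}\,\psi\bigl(z\langle Y,Q_k(u)\rangle\bigr)\qquad(k>r).
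\end{equation}
This depends only on $\bar z$. If $a$ and the sum of the depths are both odd, then $\gamma$ is a multiple of the quadratic character, and we put $\eta=0$ and $\gamma_0=|\gamma|$. Otherwise $\gamma$ is a real constant, and we put $\eta=1$ and $\gamma_0=\gamma$. In both cases the mean of $\gamma$ is $\eta\gamma_0$.

\subsection{Removing one level}

\begin{Lem}\label{perturb}
Let $Y$ be deep of rank $r$, $I=\{r+1,\dots,m\}$ and $A\in V^*$. Then $Y+\pi^{-1}A$ is $M$-conjugate modulo $V^*$ to $Y+\pi^{-1}A_I$, where $A_I$ is the projection of $A$ to $V^*(I)$.
\end{Lem}

\begin{proof}
Apply \eqref{schur} in $V^*$ for $k=1,\dots,r$ in turn. At each step $z\in y_k(1+\m)$ and $u\in\m^{-1}U_k^*$, so $u/z$ and $Q_k(u)/z$ are integral. We arrive at $Y+\pi^{-1}A_I$ with each $y_k$ multiplied by an element of $1+\m$. By Proposition \ref{peirce}(4) these factors do not affect the orbit.
\end{proof}

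\begin{Pro}\label{step}
Let $Y$ and $I$ be as above and $A\in V^*(I)$. Let $Z=Z'+Z_0$, where $Z'\in\m V(m-s)$ and $Z_0=\sum_{k>m-s}z_ke_k$ with units $z_k$. Then $\Omega_m(Y+\pi^{-1}A,Z)$ vanishes if $r+s>m$, and otherwise equals
\[
\rho_m(r,s)\,\KK_{m-r}(A,Z_0)\prod_{k>m-s}\gamma(z_k)\cdot\Omega_{m-s}(Y,Z').
\]
For $\SO_{2n+1}$ this expression has to be averaged over $Z\mapsto uZ$, $u\in\OO^\times$.
\end{Pro}

\begin{proof}
Let $\Zb$ be a random element of $MZ$. By Lemma \ref{perturb} we may add to $A$ a random $A'\in V^*$ with $A'_I=0$. Averaging over $A'$ inserts the indicator of the event $\bar\Zb\in\bar V(I)$, which has probability $\rho_m(r,s)$ by Lemma \ref{finite}(3).

Condition on this event. By Proposition \ref{peirce}(4) we have $M\bar Z_0\cap\bar V(I)=M(I)\bar Z_0$. The one exception is $\SO_{2n+1}$ with $r=s=1$, where the scalar multiples of $Z_0$ are needed too. This accounts for the extra average, since for that group $M$ contains the scalars. So $\Zb=l\Zb'$, where $l\in M(I)$ is random and $\Zb'$ is an independent random element of $MZ$ congruent to $Z_0$. As $l$ fixes $Y$, the average over $l$ gives $\KK_{m-r}(A,Z_0)$. It remains to show that
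\[
\E\,\psi(\langle Y,\Zb'\rangle)=\prod_{k>m-s}\gamma(z_k)\cdot\Omega_{m-s}(Y,Z').
\]
For $s=0$ this is the definition. For $s>0$, write $\Zb'=\tau_m(u)(ze_m+\Zb'')$ with $u\in\m U_m$, $z\equiv z_m$ and $\Zb''\in V(m-1)$. By Proposition \ref{peirce}(4), $\Zb''$ lies in $M(m-1)(Z-z_me_m)$, and it is congruent to $Z_0-z_me_m$. The law of $\Zb'$ is invariant under the stabilizer of $\bar Z_0$ in $M$. Invariance under $\tau_m(\m U_m)$ shows that $u$ is uniform and independent of $(z,\Zb'')$. Invariance under the stabilizer in $M(m-1)$ shows that $\Zb''$ is uniform on the set just described. Since
\[
\langle Y,\Zb'\rangle=\langle Y,\Zb''\rangle+z\langle Y,Q_m(u)\rangle,
\]
the average over $u$ gives $\gamma(z_m)$, and we conclude by induction on $s$.
\end{proof}

\subsection{Explicit calculation}
Let $Y=\sum y_ie_i^*$ and $Z=\sum z_ke_k\in V$ be diagonal. Let $r_i$ be the number of entries of $Y$ of depth $\ge i$, let $x_i$ be the number of entries of $Z$ of valuation $\ge i$, and let $s_i=x_{i-1}-x_i$. Let $Y_i$ consist of the entries of depth $i$ multiplied by $\pi^i$, and $Z_i$ of the entries of valuation $i$ divided by $\pi^i$.

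\begin{The}\label{flat}
$\Omega_m(Y,Z)=0$ unless $x_i\ge r_{i+1}$ for all $i$, in which case
\[
\Omega_m(Y,Z)=\prod_{i,k}\gs(\pi^2y_iz_k)\ \prod_{i\ge1}\rho_{x_{i-1}}(r_{i+1},s_i)\,\KK_{x_{i-1}-r_{i+1}}(Y_i,Z_{i-1}).
\]
For $\SO_{2n+1}$ the right side has to be averaged over $Y\mapsto uY$, $u\in\OO^\times$.
\end{The}

\begin{proof}
Apply Proposition \ref{step} to the deep part $Y^\flat$ of $Y$, with $A=Y_1$. Then use $\Omega_{m-s}(Y^\flat,Z')=\Omega_{m-s}(\pi Y^\flat,\pi^{-1}Z')$ and induction on the maximal depth. The pairs $(i,k)$ that are never met have $v(y_iz_k)\ge-1$, so their Gauss factor is $1$.
\end{proof}

The characters of $\m V$ are indexed by $V^*_F/\m^{-1}V^*$. Every $M$-orbit $\yb$ of such characters has a deep representative $Y$, say of rank $r=r_2$. Let $\yb_j$ be the set of elements of $\yb$ that come from $V^*(j)_F$, and let $N_j=|\yb_j|$. This set is empty for $j<r$.

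\begin{Lem}\label{sizes}
Let $\Orb_i=M(m-r_{i+1})\bar Y_i$. For $r\le j\le m$,
\[
N_j=\prod_{i\ge2}q^{D_j-D_{j-r_{i+1}}}\,\bigl|\Orb_i\cap\bar V^*(j-r_{i+1})\bigr|.
\]
Consequently $N_{j-1}/N_j=\gamma_0^2R_{j-r}/R_j$ for $j>r$.
\end{Lem}

\begin{proof}
Map the image of $\yb_j$ modulo $\m^{1-i}$ onto its image modulo $\m^{-i}$. An element of the latter is $M(j)$-conjugate to a diagonal one with $r_{i+1}$ entries, and its lifts are obtained by adding $\pi^{-i}A$, $A\in\bar V^*(j)$. By Lemma \ref{perturb} and Proposition \ref{peirce}(4), a lift belongs to the orbit exactly when the projection of $A$ to the other $j-r_{i+1}$ indices lies in $\Orb_i$. This gives the product. By Lemma \ref{finite}(3), passing from $j$ to $j-1$ multiplies the $i$-th factor by $q^{-ar_{i+1}}R_{j-r_i}/R_{j-r_{i+1}}$. Finally $\gamma_0^2=q^{-a(r_3+r_4+\cdots)}$.
\end{proof}

\section{Transition matrix: geometric to idempotents}\label{sec:main}

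\subsection{Abstract description}
For an orbit $\yb$ as above and $r\le j\le m$ put
\[
\Omega_\yb^j(Z)=\frac1{N_j}\sum_{Y'\in\yb_j}\psi(\langle Y',Z\rangle)\qquad(Z\in\m V(j)).
\]
By Proposition \ref{peirce}(4) this equals $\Omega_j(Y,Z)$, averaged over the unit multiples of $Y$ in the case of $\SO_{2n+1}$. It is therefore given by Theorem \ref{flat}.

For $0\le h\le m$ put $b_s=q^{as}R_{h-s}$ and $c_s=R_s^\circ/q$. Define an operator on functions on $\{0,\dots,h\}$, and weights, by
\[
\TT_{h,\eta}\,g(s)=b_sg(s+1)+\eta(R_h-b_s-c_s)g(s)+c_sg(s-1),\qquad v_h(s)=\prod_{k<s}\frac{b_k}{c_{k+1}}.
\]
The operator is a Jacobi matrix. It has $h+1$ distinct real eigenvalues, and its eigenvectors can be normalized by $g(0)=1$.

\begin{The}\label{main}
The representation $\Scal(X)$ is the direct sum of pairwise non-isomorphic irreducible representations $\UU_{\yb,g}$. Here $\yb$ runs over the $M$-orbits on $V^*_F/\m^{-1}V^*$, and $g$ runs over the $m-r+1$ normalized eigenvectors of $\TT_{m-r,\eta}$. The spherical function of $\UU_{\yb,g}$ vanishes on $Pw^{(s)}D$ for $s>m-r$. For $s\le m-r$, $Z'\in\m V(m-s)$ and units $z_k$,
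\begin{equation}\label{omega}
\omega_{\yb,g}\Bigl(\Bigl[Z'+\sum_{k>m-s}z_ke_k\Bigr]\Bigr)=\gamma_0^{\,s}\,\rho_m(r,s)\,g(s)\,\Omega_\yb^{m-s}(Z').
\end{equation}
Moreover,
\begin{equation}\label{dim}
\dim\UU_{\yb,g}=\frac{|\yb|\,|X(\kk)|}{\sum_sv_{m-r}(s)g(s)^2}.
\end{equation}
\end{The}

The proof has three steps. We split $\Scal(X)$ into blocks by Fourier analysis on each residue disc, compute one Hecke operator on the $P$-fixed vectors of a block, and diagonalize it.

\medskip\noindent\textbf{Step 1}

\noindent Identify $D$ with $\m V$, and let $\Scal(D)_\yb$ be the span of the characters in $\yb$. The projection onto it is the integral operator with kernel $k([Z],[Z'])=N_m\Omega^m_\yb(Z-Z')$. This kernel is invariant under $\nn(\m V)$, and $k(o,\cdot)$ is $P$-invariant by Lemma \ref{cosets}(2). Since $\nn(\m V)$ is transitive on $D$, the kernel is invariant under the stabilizer $\nn(\m V)P$ of $D$. Hence $\Scal(X)=\bigoplus_\yb\Scal_\yb$ as a representation of $K$, where $\Scal_\yb$ consists of the functions $f$ such that $x\mapsto f(gx)$ lies in $\Scal(D)_\yb$ for every $g\in K$.

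\begin{Cla}\label{fixed}
Let $f\in\Scal_\yb$ be $P$-invariant and put $f_s=f(w^{(s)}o)$. If $s>m-r$ then $f$ vanishes on $w^{(s)}D$. Otherwise
\[
f(w^{(s)}[Z])=f_s\,\Omega_\yb^{m-s}(Z_{(m-s)})\qquad\text{for all }Z\in V\text{ with }Z_{(m-s)}\in\m V.
\]
\end{Cla}

\begin{proof}
By Lemma \ref{cosets}(1) the left side depends only on $Z_{(m-s)}$. So its Fourier expansion on $\m V$ involves only characters in $\yb_{m-s}$. It is also invariant under $M(m-s)$, and for $\SO_{2n+1}$ under scalars, by Proposition \ref{peirce}(1). These act transitively on $\yb_{m-s}$.
\end{proof}

\noindent\textbf{Step 2}

\noindent Let $T$ be the Hecke operator $Tf(go)=\E_{p\in P}f(gpw_mo)$. It preserves each $\Scal_\yb$, by Lemma \ref{cosets}(3).

\begin{Pro}\label{recurrence}
Let $f\in\Scal_\yb$ be $P$-invariant and $0\le s\le m-r$. Then
\[
R_m(Tf)_s=q^{as}R_{m-s}f_{s+1}+\eta\gamma_0\Bigl(R_{m-r}-q^{as}R_{m-r-s}-\frac{R_s^\circ}q\Bigr)f_s+\frac{R^\circ_s}q\,\frac{N_{m-s}}{N_{m-s+1}}f_{s-1},
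\]
where $f_{m-r+1}=0$, and the last term is absent for $s=0$.
\end{Pro}

\begin{proof}
By Proposition \ref{peirce}(1), the point $\nn^*(B)w_mo$ depends only on $c=\langle B,e_m\rangle$. A computation in $\SL_2$ shows that it is $[c^{-1}e_m]$. Let $E=z\,le_m$ with random $l\in M$ and $z\in\OO^\times$, so that $\bar E$ is uniform among the rank one elements. Write $I=\{m-s+1,\dots,m\}$ and $w=w_I$. With $c$ uniform in $\OO$, we obtain
\[
(Tf)_s=\E\,f(w[c^{-1}E]),\qquad \nn^*(B)[c^{-1}E]=\bigl[(c+\langle B,E\rangle)^{-1}E\bigr].
\]
If $\bar E\notin\bar V^\circ(I)$, then $\langle B,E\rangle$ takes every value in $\OO$ as $B$ runs over the elements of $V^*$ that vanish on $V^\circ(I)$. By Proposition \ref{peirce}(1), $f(w[c^{-1}E])$ is then independent of $c$, so $c$ may be replaced by a unit. Multiplication by a unit does not change the law of $E$. Therefore
\begin{equation}\label{split}
(Tf)_s=\E\,f(w[E])+\frac{R_s^\circ}{R_m}\cdot\frac1q\,(\Sigma_1-\Sigma_2),
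\end{equation}
where $\Sigma_1$ is the average of $f(w[c^{-1}E])$ for $c\in\m$, $\Sigma_2$ is the average of $f(w[E])$, and both are conditioned on $\bar E\in\bar V^\circ(I)$.

\emph{The conditional averages.} Let $k=m-s+1$. The centralizer of $\prod_{i\in I}\chi_i$ in $M$ moves $\bar E$ into $\kk^\times e_k$, by the diagonalization procedure of the appendix. It does not change $\Sigma_1$ or $\Sigma_2$, by Proposition \ref{peirce}(1). So we may take $E=z\tau_k(u)e_k$, with $z\in\OO^\times$ and $u\in\m U_k$ uniform and independent. Claim \ref{fixed} and \eqref{gamma} give
\[
\Sigma_2=f_s\,\E\,\Omega_\yb^{m-s}\bigl(zQ_k(u_{(k)})\bigr)=\eta\gamma_0f_s,
\]
since all elements of $\yb_{m-s}$ are conjugate under $M(m-s)$ and scalars, and so contribute equally. Next,
\[
w[c^{-1}E]=w^{(s-1)}\cdot w_k\tau_k(u)w_k^{-1}\cdot w_k[c^{-1}ze_k]=w^{(s-1)}[\pm u-cz^{-1}e_k].
\]
By Claim \ref{fixed}, the value of $f$ at this point is $f_{s-1}\Omega_\yb^k(\pm u_{(k)}-cz^{-1}e_k)$. Averaging over $u\in\m U_k$ and $c\in\m$ retains exactly the characters in $\yb_{k-1}$. Thus $\Sigma_1=f_{s-1}N_{m-s}/N_{m-s+1}$.

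\emph{The first term of \eqref{split}.} Put $E'=E_{(m-s)}$. The event $\bar E'\ne0$ has probability $q^{as}R_{m-s}/R_m$. When it holds, $E'$ has rank one, as in the proof of Lemma \ref{finite}(1), and $f(w[E])=f_{s+1}$ by Lemma \ref{cosets}(1). On the complementary event $f(w[E])=f_s\Omega_\yb^{m-s}(E')$. The law of $E$ is invariant under $M(m-s)$ and scalars, so this event contributes $\sigma f_s$, where
\[
\sigma=\E\bigl(\mathbf 1_{\bar E'=0}\,\psi(\langle Y,E\rangle)\bigr)=\E_{A\in V^*(m-s)}\,\E_{z\in\OO^\times}\,\Omega_m(Y+\pi^{-1}A,ze_m).
\]
If $r=m$ then $s=0$ and $\sigma=0$. Otherwise, by Lemma \ref{perturb} and Proposition \ref{step},
\[
\sigma=\frac{R_{m-r}}{R_m}\,\E_z\,\gamma(z)\,\E_{A}\,\KK_{m-r}(A,ze_m),
\]
where $A$ now runs over $V^*(\{r+1,\dots,m-s\})$. The inner average is the probability that a random conjugate of $ze_m$ in $\bar V(\{r+1,\dots,m\})$ has zero projection to $\bar V(\{r+1,\dots,m-s\})$. This does not depend on $z$, and by Lemma \ref{finite}(1) it equals $1-q^{as}R_{m-r-s}/R_{m-r}$. Hence
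\[
\sigma=\eta\gamma_0\,(R_{m-r}-q^{as}R_{m-r-s})/R_m.
\]
Substitution in \eqref{split} proves the proposition.
\end{proof}

\noindent\textbf{Step 3}

\noindent By Claim \ref{fixed}, a $P$-invariant $f\in\Scal_\yb$ is determined by $(f_0,\dots,f_{m-r})$. The vector $(1,0,\dots,0)$ occurs: extend $\Omega^m_\yb$ from $D$ by zero and use Lemma \ref{cosets}(2). The coefficient of $f_{s-1}$ in Proposition \ref{recurrence} is nonzero, so repeated application of $T$ produces all vectors. Thus $\Scal_\yb^P$ has dimension $m-r+1$. By Lemma \ref{cosets}(3) and Frobenius reciprocity, this is the number of irreducible constituents of $\Scal_\yb$.

Substitute $f_s=\gamma_0^s\rho_m(r,s)g(s)$. By Lemma \ref{sizes}, Proposition \ref{recurrence} says that $T$ acts on $g$ as
\[
\gamma_0R_m^{-1}\,\TT_{m-r,\eta}.
\]
The spherical functions are eigenvectors of $T$, and the spectrum on $\Scal_\yb^P$ is simple. So they correspond to the normalized eigenvectors $g$. With Lemma \ref{cosets}(1), this proves \eqref{omega}.

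The operator $T$ is self-adjoint, since $w_m^{-1}\in w_mM$. For $\yb=0$ it acts by $R_m^{-1}\TT_{m,1}$, and it follows that $Pw^{(s)}D$ has measure $v_m(s)/|X(\kk)|$. The mean of $|\Omega_\yb^j|^2$ is $1/N_j$. Lemma \ref{sizes} gives $N_{m-s}=\gamma_0^{2s}\rho_m(r,s)N_m$, and by definition $v_m(s)\rho_m(r,s)=v_{m-r}(s)$. Hence
\[
\frac1{\dim\UU_{\yb,g}}=\int_X|\omega_{\yb,g}|^2=\sum_s\frac{v_m(s)}{|X(\kk)|}\frac{f_s^2}{N_{m-s}}=\frac{\sum_sv_{m-r}(s)g(s)^2}{N_m|X(\kk)|}.
\]
This completes the proof of Theorem \ref{main}.\qed

\subsection{Explicit calculation}
In the even cases, attach to $\la\in\La_m$ the orbit $\yb$ whose depths are the parts of $\la$ that exceed $1$, and the integer $j=\la_1'-\la_2'$. Then $r=\la'_2$ and $0\le j\le m-r$, and $\la\mapsto(\yb,j)$ is a bijection.

\begin{The}\label{even}
In the even cases, over every $F$, we have $\Scal(X)=\bigoplus_{\la\in\La_m}\UU_\la$. The spherical function of $\UU_\la$ is given by \eqref{main.formula}, with the values of $t$ and $\alpha=q^{-1-b}$ from the table.
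\end{The}

\begin{proof}
Let $h=m-r$. By \eqref{R}, up to the common factor $q^{D_h-D_{h-1}}/(1-t)$, the coefficients $b_s$ and $c_s$ are
\[
(1-t^{h-s})(1-\alpha t^{h-s-1})\qquad\text{and}\qquad\alpha t^{2h-2s}(1-t^s)(1-q^{-1}t^{s-1}).
\]
These are the coefficients of the difference equation \cite[\S14.6]{KLS} of the $q$-Hahn polynomials with base $t^{-1}$ and parameters $(\alpha t^h,q^{-1}t^h,h)$. That equation states that
\[
g_j(s)=\Phi_h(j,s;\alpha q^{-1}t^{2h-1-j})
\]
is an eigenvector of $\TT_{h,1}-R_h$, with eigenvalue $(t^j-1)(1-\alpha q^{-1}t^{2h-1-j})$ times the common factor. The difference of two such numbers is a nonzero multiple of $(t^j-t^i)(1-\alpha q^{-1}t^{2h-1-i-j})$. So they are distinct for $0\le j\le h$, and the $g_j$ are all the eigenvectors.

Now combine \eqref{omega}, Theorem \ref{flat} and Lemma \ref{finite}(2). By \eqref{R},
\[
\rho_x(r,s)=t^{2rs}\,W_r(x-s)/W_r(x).
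\]
An entry of $Z$ of valuation $i-1$ contributes the Gauss factor $t^{r_{i+2}+r_{i+3}+\cdots}$; for $i=1$ this is $\gamma_0$. The result is \eqref{main.formula}.
\end{proof}

\begin{The}\label{odd}
Let $q$ be odd and let $X$ be the Lagrangian Grassmannian of $\Sp_{2m}$. The constituents of $\Scal(X)$ under $\Sp_{2m}(\OO)$ are indexed by a partition with $r\le m$ parts, all at least $2$, a sign for each distinct part, and an integer $0\le j\le h=m-r$. Let $Y$ be a deep diagonal matrix with these depths and discriminants. Then $\eta$ is $1$ or $0$ according as the size of the partition is even or odd. For diagonal $Z$, in the notation of Theorem \ref{flat}, the spherical function vanishes unless $x_i\ge r_{i+1}$ for all $i$. Otherwise
\[
\omega([Z])=\gamma_0^{s_1}\rho_m(r,s_1)\,g_j(s_1)\prod_{i}\prod_{z_k\in\m}\gs(\pi^2y_iz_k)\prod_{i\ge2}\rho_{x_{i-1}}(r_{i+1},s_i)\,\KK_{x_{i-1}-r_{i+1}}(Y_i,Z_{i-1}),
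\]
where $\gs(c)=\int_\OO\psi(cu^2)\,du$ and
\[
g_j(s)=q^{(\eta-1)s/2}\sum_{k=0}^{\min(j,s)}\frac{(q^{-j},q^{-s},-q^{j-h-\eta};q)_k}{(q^{-h},q;q)_k}\,q^k.
\]
For $\SO_{2n+1}$, the spherical function of $\UU_{\yb,g}$ is the same product, with its own $\gs$, $\rho$, $\KK$ and $g$, averaged over $Y\mapsto uY$, $u\in\OO^\times$.
\end{The}

\begin{proof}
Everything but the formula for $g_j$ follows from Theorems \ref{flat} and \ref{main}. For $\Sp_{2m}$ we have $b_s=q^h-q^s$ and $c_s=(q^s-1)/q$. Put $g(s)=q^{(\eta-1)s/2}G(s)$. Up to a scalar, $\TT_{h,\eta}$ acts on $G$ by
\[
q^\eta(q^h-q^s)G(s+1)+(q^\eta-1)(q^s-1)G(s)+(q^s-1)G(s-1).
\]
Up to an affine change, this is the difference operator \cite[\S14.15]{KLS} of the $q$-Krawtchouk polynomials with parameters $(q^{-h-\eta},h)$. Its eigenvectors are the displayed sums.
\end{proof}

For symmetric matrices the finite field sums $\KK_h$ are evaluated through affine $q$-Krawtchouk polynomials in \cite{Kaw3}.

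\section{Consequences for the finite Grassmannians}\label{sec:cons}

In this section we are in an even case. For $\ell\ge1$ let $X_\ell=X(\OO/\m^\ell)$, and let $\HH_\ell$ be its Hecke algebra. A function factors through $X_\ell$ exactly when its Fourier expansion on each disc involves only depths $\le\ell$. So $\UU_\la$ occurs on $X_\ell$ if and only if $\la\le\ell^m$, where $\le$ is inclusion of diagrams. Let $\eb_\la$ be its idempotent. For $\mu\le\ell^m$ let $\gb_\mu$ be the adjacency operator of the relation $\mu$, of valency $k_\mu$. Both transition matrices are now products, because
\[
\gb_\mu=k_\mu\sum_\la\omega_\la(\mu)\,\eb_\la,\qquad \eb_\la=\frac{\dim\UU_\la}{|X_\ell|}\sum_\mu\omega_\la(\mu)\,\gb_\mu .
\]

\subsection{Dimensions}
By Lemmas \ref{sizes} and \ref{finite}(2), the orbit attached to $\la$ has size
\begin{equation}\label{ysize}
|\yb|=W_{r_2}(m)\prod_{i\ge2}\frac{q^{D_m-D_{m-r_i}}}{(t;t)_{r_i-r_{i+1}}}.
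\end{equation}
The denominator of \eqref{dim} is the squared norm of a $q$-Hahn polynomial. For $\GL_n$ this gives the direct computation of the formula of \cite{OS} that was asked for in \cite[\S6.2]{BO2}. Write $[k]=1-q^{-k}$ and $[k]!=[1]\cdots[k]$, and let $\qb kj$ be the corresponding binomial coefficient.

\begin{Cor}
For $\GL_n(\OO)$, with $r_i=\la_i'$,
\[
\dim\UU_\la=q^{\sum_ir_i(n-r_i)}\,\frac{[n]!\,[n-2r_1+1]}{[n-r_1-r_2+1]!\,\prod_{i\ge1}[r_i-r_{i+1}]!}.
\]
\end{Cor}

\begin{proof}
Put $r=r_2$ and $j=r_1-r_2$. The $v_{m-r}(s)$ and the $g_j$ are the valencies and the spherical functions of $\Gr(m-r,n-2r,\kk)$. So the denominator of \eqref{dim} is $|\Gr(m-r,n-2r,\kk)|/d_j$, where by \cite{Del1,Dunkl}
\[
d_j=|\Gr(j,n-2r,\kk)|-|\Gr(j-1,n-2r,\kk)|=q^{j(n-2r-j)}\frac{[n-2r]!\,[n-2r_1+1]}{[j]!\,[n-r_1-r+1]!}.
\]
Now use \eqref{ysize}, with $D_m-D_{m-r_i}=r_i(n-r_i)$ and $W_r(m)=\frac{[m]![n-m]!}{[m-r]![n-m-r]!}$.
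\end{proof}

\subsection{Generators}
For $\GL_n$ the next statement was conjectured in \cite[\S6.4]{BO2}.

\begin{Cor}
In every even case, the operators $\gb_{(\ell^{m-1},j)}$, $0\le j<\ell$, generate the unital algebra $\HH_\ell$.
\end{Cor}

\begin{proof}
Since $\HH_\ell$ is the algebra of functions on $\{\la\le\ell^m\}$, it suffices to recover $\la$ from the eigenvalues. We find $r_i$ by descending induction, starting from $r_{\ell+1}=0$. If $r_{i+1}=m$ then $r_i=m$. Otherwise put $h=m-r_{i+1}$ and $d=r_i-r_{i+1}$. By \eqref{main.formula},
\[
\omega_\la(\ell^{m-1},i-1)=t^{r_{i+2}+r_{i+3}+\cdots}\,\frac{R_h}{R_m}\left(1-\frac{(1-t^d)(1-\zeta_i)}{(1-t^h)(1-\alpha t^{h-1})}\right).
\]
The prefactor is known and nonzero. The expression $(1-t^d)(1-\zeta_i)$ is injective in $0\le d\le h$. This is clear for $i>1$, and for $i=1$ it was shown in the proof of Theorem \ref{even}.
\end{proof}

\subsection{Idempotents in the cellular basis}
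Let $\mathbf G=\GL_n$ and $\phi=\ell^m$. Write $\binom\nu\ka$ for the number of submodules of type $\ka$ in a module of type $\nu$. The cellular basis of \cite{BO2} is $\cb_\ka=\sum_\mu\binom\mu\ka\gb_\mu$. The span $\HH^\la$ of the $\cb_\ka$ with $\ka\le\la$ is an ideal, and the idempotents are labeled there by the rule that $\HH^\la$ is spanned by those with labels $\ka\le\la$.

Our labels agree with these. Indeed, restriction of invariant functions to $[V]$ is injective. On $[V]$, the kernel of $\cb_\ka$ counts the submodules of type $\ka$ killed by $Z$ modulo $\m^\ell$. Its Fourier expansion therefore involves only those $Y$ whose partition of depths is $\le\ka$. Counting dimensions, $\HH^\la$ restricts to the span of the $\Omega_m(Y,\cdot)$ with depths $\le\la$. This span contains $\omega_\la$, by Proposition \ref{step} and \eqref{omega}, because $g_j(s)$ and $\Phi_h(j,s;0)$ are both polynomials of degree $j$ in $t^s$. So $\eb_\la\in\HH^\la$ for all $\la$, which determines the labels.

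We use the following formulas from \cite[\S4]{BO2}:
\begin{gather}
\cb_\nu=q^{(n-m)(m\ell-|\nu|)}\binom\phi\nu\sum_{\ka\le\nu}\binom\nu\ka\binom\phi\ka^{-1}\qb{n-\nu'_1-\ka'_1}{m-\nu_1'}\eb_\ka,\label{ce}\\
\binom\nu\ka=\prod_{i\ge1}q^{(\nu_i'-\ka_i')\ka_i'}\qb{\nu'_i-\ka'_{i+1}}{\nu_i'-\ka_i'}.\notag
\end{gather}
The inverse of the second matrix is \cite[\S3.2]{BO2}
\[
\hat\mu(\nu,\la)=\prod_{i\ge1}(-1)^{\la_i'-\nu_i'}q^{\binom{\la_i'}2-\binom{\nu_i'}2}\qb{\la'_i-\la'_{i+1}}{\la'_i-\nu'_i}.
\]
The inversion of \eqref{ce} was left open in \cite[\S6.4]{BO2}.

\begin{Pro}
For $\la\le\phi$,
\[
\eb_\la=\binom\phi\la[n-m-\la_1']!\,[n-2\la_1'+1]\sum_{\nu\le\la}\frac{\hat\mu(\nu,\la)\,q^{-(n-m)(m\ell-|\nu|)}\,[m-\nu_1']!}{\binom\phi\nu\,[n-\la_1'-\nu_1'+1]!}\;\cb_\nu .
\]
\end{Pro}

\begin{proof}
Substitute \eqref{ce}. The coefficient of $\eb_\la$ is $1$. For $\ka<\la$ the coefficient of $\eb_\ka$ is a multiple of
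\[
\sum_\nu\hat\mu(\nu,\la)\binom\nu\ka\frac{[n-\ka_1'-\nu_1']!}{[n-\la_1'-\nu_1'+1]!}.
\]
The $\nu_i'$ range independently over $\la'_{i+1}\le\nu_i'\le\la_i'$, so this is a product of sums over single columns. Take the largest $i$ with $d=\la_i'-\ka_i'>0$, and write $\nu'_i=\ka_i'+k$. Since $\ka'_{i+1}=\la'_{i+1}$, the $i$-th sum is a multiple of
\[
\sum_{k=0}^d(-1)^kt^{\binom k2}\qb dk\,p(t^{-k}).
\]
Here $p=1$ if $i>1$. If $i=1$ then $p$ is the quotient of factorials, a polynomial of degree $d-1$. By the $q$-binomial theorem, the monomial $p(x)=x^e$ contributes $(t^{-e};t)_d$, which vanishes for $0\le e<d$.
\end{proof}

\section{Residue characteristic two and open problems}\label{sec:open}

Theorem \ref{main} implies that the dimensions of the constituents, level by level, depend on $\OO$ only through $q$. This fails for symplectic groups when $q$ is even.

\begin{Pro}\label{dyadic}
For even $q$, the representation $\Scal(X)$ is still multiplicity free in the odd cases. However, $\Sp_2(\OO)$ has $12$ constituents on $X(\OO/\m^6)$ for $\OO=\mathbb Z_2$, and $10$ for $\OO=\mathbb F_2[[\pi]]$.
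\end{Pro}

\begin{proof}
Parts (1) and (3) of Lemma \ref{cosets} do not use the parity of $q$. So the number of constituents is the number of $P$-orbits. On the projective line over $\OO/\m^\ell$, one orbit is $\{o\}$ and one is the complement of $D$. On $D$ the action is $z\mapsto u^2z/(1+cz)$, with $u\in\OO^\times$ and $c\in\OO$. The total is therefore
\[
2+\sum_{j=1}^{\ell-1}\bigl|\OO^\times/\OO^{\times2}(1+\m^{\min(j,\ell-j)})\bigr|.
\]
For $\ell=6$ the summands are $1,2,4,2,1$ in the first case and $1,2,2,2,1$ in the second.
\end{proof}

\begin{Prob}
Describe the constituents and the spherical functions of $\Sp_{2m}(\OO)$ and $\SO_{2n+1}(\OO)$ for even $q$, in terms of invariants of dyadic quadratic forms.
\end{Prob}

\begin{Prob}
Find an analog of Theorem \ref{main} for Grassmannians of isotropic subspaces whose stabilizer has a non-abelian radical.
\end{Prob}

\appendix
\section{Peirce coordinates}

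We justify Proposition \ref{peirce} and \eqref{R}. For the four matrix families these are familiar facts of linear algebra. In general $(V,V^*)$ is a Jordan pair, and the $\varphi_i$ come from a maximal set of strongly orthogonal long roots \cite{Loos,RRS}. Let $\epsilon_i$ be dual to $\chi_i$. The weights on $V$ are $-2\epsilon_i$, $-\epsilon_i-\epsilon_j$ and $-\epsilon_i$. Those on $V^*$ are their negatives, and those on the Lie algebra of $\mathbf L$ are $\epsilon_i-\epsilon_j$, $\pm\epsilon_i$ and $0$.

Give these three spaces the degrees $-1$, $1$ and $0$. Then $w_k$ takes a vector of degree $d$ and $\chi_k$-weight $p$ to a vector of degree $d-p$. This proves (1), and shows that $w_k^{-1}\nn(u)w_k\in M$ for $u\in U_k$. This element raises $\chi_k$-weights, and its linear term takes $e_k$ to $\pm u$. The assertions on $\tau_k$ and $Q_k$ in (2) follow by comparing weights.

For split simply laced groups the form $\nu$ is hyperbolic, since the roots of $V_{ik}$ come in pairs with structure constants $\pm1$. It is the norm form for $\mathrm U_{m,m}$, and $u^2$ for $\Sp_{2m}$. For quadrics it is, up to sign, the given form on the orthogonal complement of $e_1$ and $e_2$. This accounts for the values of $t$. The permutations in (3) come from the Weyl group of $\mathbf L$.

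To diagonalize an element of $V(I)_F$, scale it to a primitive $Z$. Suppose that no diagonal coordinate of $Z$ is a unit. Then some component $\bar Z_{ik}$ with $k\in I$ is nonzero. For $u\in V_{ik}^*$, the dual version of (2) gives a conjugate of $Z$ whose $e_k$-coordinate is congruent to $\langle u,Z_{ik}\rangle$, and this is a unit for suitable $u$. Now apply \eqref{schur} and induct on $|I|$. If $\bar Z\in\bar V^\circ(I)$, then diagonalizing $\bar Z$ in this way and permuting $I$ uses only elements that centralize $\prod_{i\in I}\chi_i$.

In the even cases, $M(\{i\})$ multiplies $e_i$ by an arbitrary unit. For matrices this is clear, as the unramified norm is onto the units. For quadrics it holds because every unit is the multiplier of a proper similitude of $\nu$. For $E_6$ and $E_7$ use the adjoint torus: the $m\le3$ orthogonal roots span a direct summand of the root lattice, since half of a sum of at most three of them cannot have even norm. In the odd cases $\chi_i$ multiplies $e_i$ by squares. For $\Sp_{2m}$, part (4) is the non-dyadic Jordan decomposition \cite[\S92]{OM}. For $\SO_{2n+1}$ we have $M=\OO^\times\times\SO(V)$, and $z_1z_2$ is the norm of $z_1e_1+z_2e_2$. This gives the discriminant condition. What remains of (4) is the invariance of the valuations.

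\begin{Cla}\label{cartan}
Let $Z=\sum z_ie_i\in V$ and $c\ge0$. The multiset $\{\min(v(z_i),c)\}$ is determined by the $P$-orbit of $[Z]$, and also by the $M$-orbit of $Z$ modulo $\m^c$.
\end{Cla}

\begin{proof}
With $\theta$ as in Lemma \ref{cosets}, conjugation by $\theta(\pi^{-c})$ maps $P$ into itself and $\nn(Z)$ to $\nn(\pi^{-c}Z)$. So either orbit determines $K\nn(\pi^{-c}Z)K$. A computation in $\SL_2$ shows that this double coset contains $\prod_i\chi_i(\pi^{n_i})$, where $n_i=\max(c-v(z_i),0)$. By the list of weights, all cocharacters $\sum n_i\chi_i$ with $n_1\ge\dots\ge n_m\ge0$ are dominant for one positive system. The uniqueness in the Cartan decomposition now determines the $n_i$.
\end{proof}

Finally, \eqref{R} rewrites the usual counts of matrices of rank one (rank two in the alternating case) and of isotropic vectors. The only other cases are the highest weight orbits in dimensions $16$ and $27$, which have $(q^8-1)(q^3+1)$ and $(q^9-1)(q^{12}-1)/(q^4-1)$ points.

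\end{document}
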